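\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Br}{\mathfrak{B}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title{Torsional rigidity and Brownian fractures:\\ a proof by monotone convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg and den Hollander proved that the expected loss of torsional rigidity caused by a Brownian fracture in a circular cylinder of radius $R$ and length $L$ tends to $cR^5$ as $L\to\infty$, and they bounded $c$ from above and below. We give a short proof of this and of their other theorems. The loss is the measure of the set of Brownian paths that stay in the cylinder and meet the fracture. Seen from the starting point of the fracture, this set increases with $L$, so the limit exists by monotone convergence, for every bounded open cross-section. The upper bound follows by projecting on the axis, and the lower bound by completing a square. All constants are at least as good as the original ones.

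\medskip\noindent
{\it AMS} 2020 {\it subject classifications.} 35J20, 60J65, 31B15.

\medskip\noindent
{\it Key words and phrases.} Brownian motion, torsional rigidity, heat content, capacity.
\end{abstract}

%%%%%%% SECTION 1 %%%%%%%

\section{Introduction}\label{sec1}

The model and the known results are described in Section \ref{sub1.1}, and the tools are collected in Section \ref{sub1.2}. The theorems follow in Section \ref{sub1.3}, and Section \ref{sub1.4} compares them, and their proofs, with earlier work.

\subsection{Background and motivation}\label{sub1.1}

Let $\beta$ and $\bar\beta$ be independent Brownian motions in $\R^3$ with generator $\Delta$. Their laws when started at $x$ are $\Prob_x$ and $\bar\Prob_x$, with expectations $\E_x$ and $\bar\E_x$. We write $\beta[0,t]=\{\beta(s)\colon 0\le s\le t\}$, we write $\tau(\Lambda)=\inf\{s\ge0\colon\beta(s)\notin\Lambda\}$ for the exit time from an open set $\Lambda$, and we do likewise for $\bar\beta$. The \emph{torsion function} and the \emph{torsional rigidity} of $\Lambda$ are
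\[
v_\Lambda(x)=\bar\E_x[\bar\tau(\Lambda)],\qquad \T(\Lambda)=\int_\Lambda dx\,v_\Lambda(x),
\]
and the \emph{Brownian fracture} of $\Lambda$ is $\Br(\Lambda)=\beta[0,\tau(\Lambda)]$.

Throughout, $\Omega\subset\R^2$ is non-empty, open and bounded, and
\[
\Omega_L=(-L/2,L/2)\times\Omega,\qquad \Omega_\infty=\R\times\Omega.
\]
Points are written as $x=(x_1,x')\in\R\times\R^2$, planar quantities carry a prime, and $|\cdot|$ applied to a set is its Lebesgue measure. When the fracture starts at a uniformly chosen point, the expected loss of torsional rigidity is
\begin{equation}\label{defT}
\mathfrak T(\Omega_L)=\frac1{|\Omega_L|}\int_{\Omega_L}dy\,\E_y\big[\T(\Omega_L)-\T(\Omega_L-\Br(\Omega_L))\big].
\end{equation}
Let $D_R$ be the open disc of radius $R$ centred at $0$, and let $C_{L,R}=(-L/2,L/2)\times D_R$. When the starting point is uniform on the axis of $C_{L,R}$, the expected loss is
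\begin{equation}\label{defC}
\mathfrak C(C_{L,R})=\frac1L\int_{-L/2}^{L/2}dy_1\,\E_{(y_1,0)}\big[\T(C_{L,R})-\T(C_{L,R}-\Br(C_{L,R}))\big].
\end{equation}

These quantities were introduced by van den Berg and den Hollander \cite{vdBdH}, following work with Bolthausen \cite{vdBBdH} on a torus from which a Brownian path has been removed. Their main result is that $\mathfrak T(C_{L,R})\to cR^5$ and $\mathfrak C(C_{L,R})\to c'R^5$ as $L\to\infty$, where
\begin{equation}\label{old}
\frac{67703\sqrt{79}-582194}{5059848192}\,\kappa\le c\le\frac{\pi}{2j_0},\qquad
\frac{2867\sqrt{61}-21773}{303750}\,\kappa\le c'\le\frac\pi4\Big(1+\frac1{j_0}\Big).
\end{equation}
Here $j_0$ is the smallest positive zero of the Bessel function $J_0$, and
\[
\kappa=\E_0\big[\capa\big(\Br(B(0;1))\big)\big],
\]
with $\capa$ the Newtonian capacity and $B(x;r)$ the open ball in $\R^3$ of centre $x$ and radius $r$. Most of \cite{vdBdH} is taken up by the existence of the limits, which is established in ten steps. We know of no other proof in the literature. The purpose of this note is to show that the limits are monotone, which makes those steps unnecessary.

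\subsection{Preliminaries}\label{sub1.2}

We use four standard facts, (a)--(d), followed by the formula (e) on which the proofs rest.

\medskip\noindent
{\bf (a) Energy.} For every bounded open set $\Lambda$, with no regularity assumed, the generator of Brownian motion killed on leaving $\Lambda$ is the Dirichlet Laplacian with form domain $H^1_0(\Lambda)$ \cite[Chapter 1]{Sz}. Hence $v_\Lambda$ is the weak solution in $H_0^1(\Lambda)$ of $-\Delta v=1$. With $J(\phi)=\int dx\,(2\phi-|\nabla\phi|^2)$, expansion of the square gives
\begin{equation}\label{square}
\T(\Lambda)-J(\phi)=\int dx\,|\nabla(v_\Lambda-\phi)|^2,\qquad\phi\in C_c^\infty(\Lambda).
\end{equation}
By density, $\T(\Lambda)=\sup\{J(\phi)\colon\phi\in C_c^\infty(\Lambda)\}$.

\medskip\noindent
{\bf (b) Heat content.} Let $\lambda=\lambda_1'(\Omega)\le\lambda_2'(\Omega)\le\dots$ be the Dirichlet eigenvalues of $\Omega$, with orthonormal eigenfunctions $\varphi_j$, and put $a_j=(\int_\Omega\varphi_j)^2$. The heat content of $\Omega$ is
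\[
Q'_\Omega(t)=\int_\Omega dx'\,\bar\Prob_{x'}\big(\bar\beta'[0,t]\subset\Omega\big)=\sum_{j\ge1}a_j\,e^{-t\lambda_j'(\Omega)}.
\]
Since $\sum_ja_j=|\Omega|$ and $\T'(\Omega)=\int_0^\infty dt\,Q'_\Omega(t)=\sum_ja_j/\lambda_j'(\Omega)$, termwise estimation gives
\begin{equation}\label{spec}
Q'_\Omega(t)\le|\Omega|\,e^{-\lambda t},\qquad
\int_0^\infty dt\,t^p\,Q'_\Omega(t)\le\Gamma(p+1)\,\lambda^{-p}\,\T'(\Omega),\quad p\ge0.
\end{equation}

\medskip\noindent
{\bf (c) Range.} Let $\rho(t)$ and $\bar\rho(t)$ be the lengths of the intervals $\beta_1[0,t]$ and $\bar\beta_1[0,t]$. Their common law does not depend on the starting point. By the reflection principle, $\rho(t)$ is the sum of two random variables, each distributed as the modulus of a centred Gaussian with variance $2t$. Therefore
\begin{equation}\label{range}
\E[\rho(t)]=\frac{4t^{1/2}}{\pi^{1/2}},\qquad\E[\rho(t)^2]\le8t.
\end{equation}

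\medskip\noindent
{\bf (d) Capacity.} For compact $K\subset\R^3$,
\begin{equation}\label{cap}
\capa(K)=\inf\Big\{\int dx\,|\nabla w|^2\colon\ w\text{ Lipschitz with compact support},\ w\ge1\text{ on }K\Big\}.
\end{equation}
The closed unit ball has capacity $4\pi$, as in \cite{vdBdH}, and $\capa(rK)=r\capa(K)$. So, by Brownian scaling,
\begin{equation}\label{kappa}
\E_y\big[\capa\big(\Br(B(y;r))\big)\big]=\kappa r.
\end{equation}
We have $0<\kappa\le4\pi$. Positivity is classical \cite{DEK}: since $\E_0[|\beta(s)-\beta(t)|^{-1}]=(\pi|s-t|)^{-1/2}$ is locally integrable in $(s,t)$, the occupation measure of the fracture almost surely has finite Newtonian energy.

\medskip\noindent
{\bf (e) The loss as a measure of paths.} For open $\Lambda\subset\R^3$ and compact $K\subset\R^3$, put
\begin{equation}\label{paths}
\D(\Lambda,K)=\int_{\R^3}dx\int_0^\infty dt\ \bar\Prob_x\big(\bar\beta[0,t]\subset\Lambda,\ \bar\beta[0,t]\cap K\ne\emptyset\big).
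\end{equation}
Because $v_\Lambda(x)=\int_0^\infty dt\,\bar\Prob_x(\bar\beta[0,t]\subset\Lambda)$, the inner integral equals $v_\Lambda(x)-v_{\Lambda-K}(x)$ whenever $v_\Lambda(x)<\infty$. In particular,
\[
\D(\Lambda,K)=\T(\Lambda)-\T(\Lambda-K)\qquad\text{if $\Lambda$ is bounded}.
\]
It is evident from \eqref{paths} that \emph{$\D(\Lambda,K)$ is non-decreasing in both $\Lambda$ and $K$}. All integrands below are non-negative, and we use Tonelli's theorem without comment.

\subsection{Main theorems}\label{sub1.3}

\begin{theorem}\label{thm1}
Let $\Omega\subset\R^2$ be non-empty, open and bounded, and let $L>0$. Then
\begin{enumerate}
\item[\textup{(i)}]
\[
0\le\T(\Omega_L)-\T'(\Omega)L+\frac4{\pi^{1/2}}\int_0^\infty dt\,t^{1/2}Q'_\Omega(t)\le\frac2L\,\lambda_1'(\Omega)^{-1}\,\T'(\Omega),
\]
\item[\textup{(ii)}]
\[
\mathfrak T(\Omega_L)\le4\,\lambda_1'(\Omega)^{-1/2}\,\T'(\Omega).
\]
\end{enumerate}
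\end{theorem}

\begin{theorem}\label{thm2}
For every $R>0$, $\mathfrak T(C_{L,R})$ is non-decreasing in $L$ and $\lim_{L\to\infty}\mathfrak T(C_{L,R})=cR^5$, where
\[
\frac{\kappa}{2688}\le c\le\frac\pi{2j_0}.
\]
\end{theorem}

\begin{theorem}\label{thm3}
For every $R>0$, $\mathfrak C(C_{L,R})$ is non-decreasing in $L$ and $\lim_{L\to\infty}\mathfrak C(C_{L,R})=c'R^5$, where
\[
\frac\kappa{128}\le c'\le\frac\pi4\Big(\frac1{\pi^{1/2}}+\frac1{j_0}\Big).
\]
\end{theorem}

\subsection{Discussion and outline}\label{sub1.4}

Theorems \ref{thm1}--\ref{thm3} contain the three theorems of \cite{vdBdH}. There, Theorem \ref{thm1}(i) appears with $8$ in place of $2$. Theorem \ref{thm1}(ii) appears with $6$ in place of $4$, and with $4$ for the $\limsup$ as $L\to\infty$. Since $\sqrt{79}<8.9$ and $\sqrt{61}<7.82$, the coefficients of $\kappa$ in \eqref{old} are smaller than $4.1\times10^{-6}$ and $2.2\times10^{-3}$, whereas $1/2688>3.7\times10^{-4}$ and $1/128>7.8\times10^{-3}$. (We quote \eqref{old} from the arXiv version of \cite{vdBdH}. Its second coefficient is ten times the value that the proof given there yields. Theorem \ref{thm3} covers it as printed.) We have not optimised the constants, and we do not determine $c$ or $c'$.

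The proof in \cite{vdBdH} treats the loss as a difference of two torsional rigidities. It cuts off neighbourhoods of the ends of the cylinder, controls three error terms and a further remainder by exit time estimates, and shows that two end corrections of order one cancel. In \eqref{paths} the subtraction has already been carried out, path by path, so that there is nothing to estimate or to cancel. The same argument proves that the limit exists, and is positive, for every cross-section; see \eqref{general}.

Several ingredients are borrowed. From \cite{vdBdH} we take the bounds \eqref{spec}, the idea of enclosing the fracture in a slab whose width is the range of $\beta_1$, and the idea of stopping the fracture in a small ball to bring in $\kappa$. Monotonicity of the loss in $\Lambda$ is also in \cite[Appendix]{vdBdH}, where it is derived from the maximum principle and used to bound the $\limsup$. Expressing a loss of heat through the paths that hit an obstacle goes back at least to Spitzer \cite{Sp}, and \eqref{paths} is analogous to the mass of Brownian loops that stay in a domain and hit a given set \cite{LW}. The heat content estimate behind Theorem \ref{thm1}(i) was obtained in \cite{vdBBV} by Poisson summation; here it comes from \eqref{range}. Our lower bound uses the torsion analogue of the $u$-capacity that governs the shift of Dirichlet eigenvalues when a set is removed \cite{Co,AFHL}. None of the results of these papers is assumed.

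Section \ref{sec2} proves Theorem \ref{thm1}. Section \ref{sec3} proves the existence of the limit and the lower bound for a general cross-section. Section \ref{sec4} specialises to the disc.

%%%%%%% SECTION 2 %%%%%%%

\section{Proof of Theorem \ref{thm1}}\label{sec2}

Both parts use the independence of $\bar\beta_1$ and $\bar\beta'$, together with the following observation. The translations that move a compact interval of length $\rho$ into an open interval of length $L$ form a set of measure $(L-\rho)_+$. Those that make it meet an interval of length $\ell$ form a set of measure $\ell+\rho$.

\begin{proof}[Proof of Theorem \ref{thm1}\textup{(i)}]
We have
\[
\T(\Omega_L)=\int_0^\infty dt\int_{\R^3}dx\,\bar\Prob_x\big(\bar\beta[0,t]\subset\Omega_L\big)=\int_0^\infty dt\,Q'_\Omega(t)\,\bar\E\big[(L-\bar\rho(t))_+\big].
\]
Now $(L-\rho)_+-L+\rho=(\rho-L)_+$ lies between $0$ and $\rho^2/(4L)$. So, by \eqref{range},
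\[
0\le\bar\E\big[(L-\bar\rho(t))_+\big]-L+\frac{4t^{1/2}}{\pi^{1/2}}\le\frac{2t}L.
\]
Multiply by $Q'_\Omega(t)$, integrate over $t$, and apply \eqref{spec} with $p=1$.
\end{proof}

Part (ii) is the averaged form of the next bound, in which $\tau'=\tau'(\Omega)$ is the exit time of $\beta'$ from $\Omega$.

\begin{lemma}\label{lem1}
For $L>0$ and $y\in\Omega_L$,
\[
\E_y\big[\D(\Omega_L,\Br(\Omega_L))\big]\le\Big(\frac4{\pi^{1/2}}\,\E_{y'}\big[(\tau')^{1/2}\big]+2\lambda^{-1/2}\Big)\T'(\Omega).
\]
\end{lemma}

\begin{proof}
Since $\tau(\Omega_L)\le\tau'$, the fracture lies in $I\times\R^2$, where $I=\beta_1[0,\tau']$ has length $\rho(\tau')$. The event in \eqref{paths} therefore implies that $\bar\beta'[0,t]\subset\Omega$ and that $\bar\beta_1[0,t]$ meets $I$. Hence, by \eqref{range} and \eqref{spec} with $p=\frac12$,
\[
\D(\Omega_L,\Br(\Omega_L))\le\int_0^\infty dt\,Q'_\Omega(t)\big(\rho(\tau')+\bar\E[\bar\rho(t)]\big)\le\big(\rho(\tau')+2\lambda^{-1/2}\big)\T'(\Omega).
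\]
Take expectations, using \eqref{range} and the independence of $\tau'$ and $\beta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}\textup{(ii)}]
Average Lemma \ref{lem1} over $y\in\Omega_L$, and note that, by \eqref{spec},
\[
\frac1{|\Omega|}\int_\Omega dy'\,\E_{y'}\big[(\tau')^{1/2}\big]=\int_0^\infty\frac{dt}{2t^{1/2}}\,\frac{Q'_\Omega(t)}{|\Omega|}\le\frac{\pi^{1/2}}2\,\lambda^{-1/2}.\qedhere
\]
\end{proof}

%%%%%%% SECTION 3 %%%%%%%

\section{Key proposition}\label{sec3}

For $y'\in\Omega$, let $d(y')$ be the distance from $y'$ to $\partial\Omega$, and put
\[
F_L(y')=\frac1L\int_{-L/2}^{L/2}dy_1\,\E_{(y_1,y')}\big[\D(\Omega_L,\Br(\Omega_L))\big],\qquad
F(y')=\E_{(0,y')}\big[\D(\Omega_\infty,\Br(\Omega_\infty))\big].
\]
The set $\Br(\Omega_\infty)=\beta[0,\tau']$ is almost surely compact, because $\tau'<\infty$ almost surely.

\begin{proposition}\label{prop1}
For every $y'\in\Omega$:
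\begin{enumerate}
\item[\textup{(i)}] $F_L(y')$ is non-decreasing in $L$ and tends to $F(y')$ as $L\to\infty$;
\item[\textup{(ii)}] $F(y')\ge\kappa\,d(y')^5/128$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Substitute $y_1=(u-\frac12)L$ and translate by $(-y_1,0)$. This gives
\[
F_L(y')=\int_0^1du\ \E_{(0,y')}\big[\D(\Lambda_{L,u},\Br(\Lambda_{L,u}))\big],\qquad\Lambda_{L,u}=(-uL,(1-u)L)\times\Omega.
\]
By \eqref{paths}, $F_L(y')$ is thus the integral of the indicator of
\[
\big\{\bar\beta[0,t]\subset\Lambda_{L,u},\ \ \bar\beta[0,t]\cap\Br(\Lambda_{L,u})\ne\emptyset\big\}
\]
with respect to the measure $du\,\Prob_{(0,y')}(d\beta)\,dx\,dt\,\bar\Prob_x(d\bar\beta)$, which does not depend on $L$. Fix $u\in(0,1)$, $t$ and the two paths. The indicator is non-decreasing in $L$, because $\Lambda_{L,u}$ and $\Br(\Lambda_{L,u})$ are. Once $L$ is so large that $(-uL,(1-u)L)$ contains the compact intervals $\bar\beta_1[0,t]$ and $\beta_1[0,\tau']$, it equals the same indicator with $\Omega_\infty$ in place of $\Lambda_{L,u}$. The claim follows by monotone convergence.

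\medskip\noindent
(ii) Put $y=(0,y')$, $r=d(y')$, $B=B(y;r)$ and $K=\Br(B(y;r/2))$, with $\beta$ started at $y$. Then $B\subset\Omega_\infty$ and $K\subset\Br(\Omega_\infty)$. The function $v_B(x)=\frac16(r^2-|x-y|^2)_+$ is Lipschitz, has compact support, and is at least $r^2/8$ on $K$. The same is true of $v_B-\phi$ for every $\phi\in C_c^\infty(B-K)$. Hence, by \eqref{square} and \eqref{cap},
\[
\T(B)-J(\phi)=\int dx\,|\nabla(v_B-\phi)|^2\ge\frac{r^4}{64}\capa(K).
\]
The supremum of $J(\phi)$ over these $\phi$ is $\T(B-K)$. By the monotonicity of $\D$, it follows that
\[
\D(\Omega_\infty,\Br(\Omega_\infty))\ge\D(B,K)=\T(B)-\T(B-K)\ge\frac{r^4}{64}\capa(K).
\]
Finally, $\E_y[\capa(K)]=\kappa r/2$ by \eqref{kappa}.
\end{proof}

By \eqref{defT}, $\mathfrak T(\Omega_L)$ is the average of $F_L$ over $\Omega$. It is therefore non-decreasing in $L$, and monotone convergence gives, for every cross-section,
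\begin{equation}\label{general}
\lim_{L\to\infty}\mathfrak T(\Omega_L)=\frac1{|\Omega|}\int_\Omega dy'\,F(y')\ \ge\ \frac{\kappa}{128\,|\Omega|}\int_\Omega dy'\,d(y')^5.
\end{equation}
The limit is finite by Theorem \ref{thm1}(ii).

%%%%%%% SECTION 4 %%%%%%%

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec4}

Since $\T(R\Lambda)=R^5\T(\Lambda)$, Brownian scaling gives
\[
\mathfrak T(C_{L,R})=R^5\,\mathfrak T(C_{L/R,1}),\qquad\mathfrak C(C_{L,R})=R^5\,\mathfrak C(C_{L/R,1}).
\]
So it suffices to take $\Omega=D_1$, for which
\[
d(y')=1-|y'|,\qquad\E_{y'}[\tau']=\tfrac14(1-|y'|^2),\qquad\T'(D_1)=\frac\pi8,\qquad\lambda=j_0^2.
\]

\subsection{Proof of Theorem \ref{thm2}}

By \eqref{general}, $\mathfrak T(C_{L,1})$ increases to $c=\pi^{-1}\int_{D_1}dy'\,F(y')$, and
\[
c\ge\frac\kappa{128}\int_0^1dr\,2r(1-r)^5=\frac{\kappa}{128\cdot21}=\frac\kappa{2688}.
\]
Theorem \ref{thm1}(ii) gives $c\le4j_0^{-1}\cdot\pi/8=\pi/(2j_0)$.\qed

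\subsection{Proof of Theorem \ref{thm3}}

By \eqref{defC}, $\mathfrak C(C_{L,1})=F_L(0)$. By Proposition \ref{prop1}, this increases to $c'=F(0)\ge\kappa/128$. Since $\E_0[(\tau')^{1/2}]\le(\E_0[\tau'])^{1/2}=\frac12$, Lemma \ref{lem1} gives
\[
c'\le\Big(\frac2{\pi^{1/2}}+\frac2{j_0}\Big)\frac\pi8=\frac\pi4\Big(\frac1{\pi^{1/2}}+\frac1{j_0}\Big),
\]
as claimed.\qed

\medskip\noindent
By (e) in Section \ref{sub1.2}, the identities $c=\pi^{-1}\int_{D_1}dy'\,F(y')$ and $c'=F(0)$ are the representation formulae in the key proposition of \cite{vdBdH}, so these are recovered as well.

%%%%%%% REFERENCES %%%%%%%

\end{document}
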